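# Pseudo-Riemannian manifolds whose skew-symmetric curvature operator has bounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the algebraic curvature tensors and the metrics for which every operator $R(x,y)$ has rank at most $r$. The dimension $n$, the signature, and $r$ are arbitrary. Near a generic point, such a metric is induced on a submanifold of codimension at most $c(r)$ in a manifold of conullity at most $c(r)$. If the rank is $2k$ and does not drop on any subspace of codimension at most $7k$, the metric is locally that of a rigid submanifold of codimension exactly $k$ in a flat space. This characterizes intrinsically the generic submanifolds of codimension $k\le n/18$. In general the ambient space cannot be taken flat: there are Riemannian manifolds of rank $2$ which require codimension at least of order $\sqrt n$.

## §1 Introduction

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $n$ with Levi-Civita connection $\nabla$. Put $R(x,y):=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and $R(x,y,z,w):=g(R(x,y)z,w)$. Then
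$$R(x,y,z,w)=-R(y,x,z,w)=R(z,w,x,y),\qquad R(x,y)z+R(y,z)x+R(z,x)y=0.$$
A $4$ tensor with these symmetries on a real vector space $V$ with a non-degenerate inner product is an *algebraic curvature tensor*. We identify $V$ with $V^*$, and $u\wedge v$ with the map $z\mapsto\langle v,z\rangle u-\langle u,z\rangle v$. The *rank* of $R$ is
$$\rho(R):=\max_{x,y\in V}\operatorname{Rank}R(x,y).$$
It is even and depends only on the $4$ tensor. Thus $\rho(R|_W)$ is defined for every subspace $W$, degenerate or not.

A *flat space* will mean a pseudo-Euclidean space of any signature. For self-adjoint $\phi$, let $R_\phi(x,y):=\phi x\wedge\phi y$. A submanifold of codimension $k$ in a flat space satisfies the Gauss equation
$$R=\textstyle\sum_{i=1}^k\varepsilon_iR_{\phi_i},\qquad\varepsilon_i=\pm1,\tag{1.1.a}$$
and so $\rho(R)\le2k$. Agaoka and Kaneda [1] used this inequality to obstruct isometric immersions. Díaz-Ramos, Fiedler, García-Río and Gilkey [6] used it to estimate the least number $\nu(R)$ of terms in (1.1.a). Vilms [17] expressed the condition $\rho(R)\le2k$ by polynomial identities.

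We shall study the converse. Rank $2$ is well understood. Criteria for $R=R_\phi$ were given by Jacobowitz [12] and Vilms [16], and Gilkey and Zhang [10] proved:

**1.1 Theorem.** *Let $V$ have signature $(p,q)$ with $q\ge5$. Suppose $R(x,y)$ has rank $2$ whenever $x,y$ span a spacelike plane. Then $R=\pm R_\phi$, and $R$ is realized at a point of a hypersurface in a flat space.*

In many signatures, topology prevents the rank from being constant and larger than $2$ [9, 14]. The natural hypothesis in higher rank is therefore an upper bound. The general estimates make no use of such a bound: $\nu(R)\le\frac12n(n+1)$ by [6], and the Janet–Cartan theorem embeds analytic Riemannian metrics locally in codimension $\frac12n(n-1)$. Thomas [15] and Allendoerfer [2] showed that a solution of (1.1.a) of type at least $4$ comes from an immersion; see also Matsumoto [13]. This leaves the problem of producing a solution. We know of no earlier result that obtains one from the rank when $\rho(R)>2$.

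We begin with a normal form. Let $(\phi\cdot\psi)(x,y):=\phi x\wedge\psi y+\psi x\wedge\phi y$ and $(u\odot v)z:=\langle u,z\rangle v+\langle v,z\rangle u$.

**1.2 Theorem.** *Let $r$ be even.*

1. *If $\rho(R)=r$, there are vectors $u_i$ and self-adjoint maps $\alpha_i,\beta_i,\psi_{ij}$ with*
$$R=\textstyle\sum_{i=1}^r\alpha_i\cdot\beta_i+\sum_{1\le i\le j\le r}(u_i\odot u_j)\cdot\psi_{ij}.$$
*Conversely, every tensor of this form has rank at most $6r$.*
2. *If $\rho(R)=r$, then $\frac12r\le\nu(R)\le r(r+3)$. If $\dim V>r$, there exists $R$ with $\rho(R)\le r$ and $\nu(R)\ge\frac16r(r+1)$.*

Let $k\ge1$. We call $R$ *$k$-stable* if $\rho(R|_W)=2k$ for every subspace $W$ of codimension at most $7k$. For such tensors the rank is the only obstruction to the Gauss equation.

**1.3 Theorem.**

1. *If $R$ is $k$-stable, then (1.1.a) has a solution with exactly $k$ terms. It is unique up to a linear substitution preserving the quadratic form $\sum\varepsilon_it_i^2$. Every non-trivial combination of the $\phi_i$ has rank greater than $7k$.*
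2. *If (1.1.a) holds and every non-trivial combination of the $\phi_i$ has rank at least $16k$, then $R$ is $k$-stable. This is the case for generic $\phi_1,\dots,\phi_k$ if $\dim V\ge18k$.*

**1.4 Theorem.** *Let $(M,g)$ be connected and simply connected, with $R$ $k$-stable at every point. Then $M$ has an isometric immersion of codimension $k$ into a flat space, unique up to congruence. No non-empty open subset has one of smaller codimension.*

Our main result needs no stability hypothesis. The *conullity* of $R$ is the codimension of the Chern–Kuiper nullity space $\{x:R(x,\cdot)=0\}$; see [4]. By the Gauss equation, a submanifold of codimension $k$ in a manifold of conullity at most $c$ has rank at most $2k+c$. Locally and generically, every metric of bounded rank arises in this way.

**1.5 Theorem.** *For every $r$ there is a constant $c=c(r)$, independent of dimension and signature, with the following property. If $\rho(R)\le r$ on $(M,g)$, then each point of an open dense subset has a neighborhood $O$ on which the following hold.*

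1. *There are a flat space $\mathbb E$ with $\dim\mathbb E\le n+c$, a manifold $\Sigma$ with $\dim\Sigma\le c$, maps $F:O\to\mathbb E$ and $\pi:O\to\Sigma$, and $1$ forms $\Gamma$ and $v$ on $\Sigma$ with values in $\mathfrak{so}(\mathbb E)$ and $\mathbb E$, such that*
$$g=\langle\vartheta,\vartheta\rangle\quad\text{for}\quad\vartheta:=dF+(\pi^*\Gamma)F+\pi^*v.$$
*The values of $d\Gamma+\Gamma\wedge\Gamma$ have rank at most $c$.*
2. *$O$ embeds isometrically, with codimension at most $c$, in a pseudo-Riemannian manifold of conullity at most $c$.*
3. *$O$ embeds isometrically in a flat space of dimension at most $cn$.*

The ambient manifold in assertion (2) cannot be replaced by a flat one, even in rank $2$.

**1.6 Theorem.** *For every $n\ge8$ there is a real analytic Riemannian $n$ manifold of conullity $2$ such that every isometric immersion of a non-empty open subset into a flat space has codimension at least $\frac12\lfloor\sqrt{n/2}\rfloor$.*

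At each point this manifold has the curvature tensor of a hypersurface. We do not determine the optimal flat codimension between the orders $\sqrt n$ and $n$. The constant $c(r)$ given by our proof is effective but very large.

The paper is organized as follows. In §2 we collect some linear algebra. In §3 we prove Theorem 1.2 by expanding a Schur complement to second order; differentiation along a locus of constant rank is used for a similar purpose in [5]. In §4 we prove Theorem 1.3. In §5 we deduce Theorem 1.4 by Allendoerfer's method. In §6 we construct a foliation along which an enlargement of $TM$ is flat, and in §7 we use it to prove Theorem 1.5. In §8 we give examples and prove Theorem 1.6.

## §2 Some algebraic preliminaries

Let $A$ and $B$ be finite dimensional real vector spaces. We multiply *double forms*, the elements of $\Lambda^pA^*\otimes\Lambda^qB$, by $(a\otimes b)\cdot(a'\otimes b'):=(a\wedge a')\otimes(b\wedge b')$. For linear maps $A\to B$ this is the product of §1, and $R_\phi=\frac12\phi\cdot\phi$. The range of $T\in\Lambda^2B$ is the smallest subspace $B_0$ with $T\in\Lambda^2B_0$. *Generic* means outside a proper algebraic subset.

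Following [2], linear maps $\phi_1,\dots,\phi_m:A\to B$ have *type at least $\tau$* if the $m\tau$ vectors $\phi_ix_j$ are independent for some, and hence for generic, $x_1,\dots,x_\tau\in A$. Let $L$ be the span of the $\phi_i$, and let $Lx:=\{\phi x:\phi\in L\}$. The first two assertions below are standard; see [8] and [3].

**2.1 Lemma.**

1. *If $T$ has maximal rank in a linear space of maps, every $T'$ in that space sends $\ker T$ into $\operatorname{Range}T$.*
2. *If the type is less than $\tau$, some non-trivial combination of the $\phi_i$ has rank less than $m\tau$.*
3. *Restricting to a subspace of $A$ of codimension $a$, and dividing $B$ by a subspace of dimension $b$, lowers the type by at most $a+b$.*

*Proof.* If (1) failed, $T+\epsilon T'$ would have larger rank than $T$ for small $\epsilon\ne0$.

For (2), identify $\xi\in\mathbb R^m$ with $\sum\xi^i\phi_i$ and consider the maps $e_x(\xi_1,\dots,\xi_\tau):=\sum\xi_jx_j$. Choose $x\in A^\tau$ for which the rank of $e_x$ is maximal. This rank is less than $m\tau$. Take a non-zero $(\xi_j)\in\ker e_x$. By (1), each $\xi_j$ maps $A$ into $\operatorname{Range}e_x$.

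For (3), choose $X\subset A$ of dimension $\tau$ with $\mathbb R^m\otimes X\to B$ injective, and intersect $X$ with the given subspace. The kernel of the map to the quotient of $B$ has dimension at most $b$. Any non-zero element of this kernel can be removed by passing to a hyperplane of $X$. ∎

**2.2 Lemma.** *Let $\phi_1,\dots,\phi_m$ have type at least $4$.*

1. *If $\omega_i\in\Lambda^pA^*$, $p\le2$, and $\sum\omega_i\cdot\phi_i=0$, then all $\omega_i=0$.*
2. *Let $C\in\Lambda^pA^*\otimes B$ with $p=1,2$. If $C(x_1,\dots,x_p)\in Lx_1+\dots+Lx_p$ generically, then $C=\sum\theta_i\cdot\phi_i$ with $\theta_i\in\Lambda^{p-1}A^*$.*
3. *Let $C_i\in\Lambda^pA^*\otimes B$ with $p=1,2$. If $\sum C_i\cdot\phi_i=0$, then $C_i=\sum_j\theta_{ij}\cdot\phi_j$ for unique $\theta_{ij}\in\Lambda^{p-1}A^*$, and $\theta_{ij}=-\theta_{ji}$.*

*Proof.* For (1), evaluate on a generic $(p+1)$-tuple.

For (2), first let $p=1$ and write $Cx=\sum c_i(x)\phi_ix$ with $c_i$ rational. Additivity gives $c_i(x)=c_i(x+y)=c_i(y)$, so $c_i$ is constant. If $p=2$, write
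$$C(x,y)=\textstyle\sum_i\{c_i(x,y)\phi_iy-c_i(y,x)\phi_ix\}$$
and compare coefficients in $C(x,y+z)=C(x,y)+C(x,z)$. Those of $\phi_iy$ and $\phi_iz$ show that $c_i(x,y)=\theta_i(x)$ is independent of $y$. Those of $\phi_ix$ show that $\theta_i$ is additive. An additive rational function has constant differential and so is linear.

For (3), evaluate on a generic tuple $(x_0,\dots,x_p)$. Cartan's lemma gives $C_i(x_1,\dots,x_p)\in Lx_0+\dots+Lx_p$. Intersecting with the corresponding space for a second generic $x_0$ removes $Lx_0$. By (2), $C_i=\sum\theta_{ij}\cdot\phi_j$, and the $\theta_{ij}$ are unique by (1). Now evaluate $\sum\theta_{ij}\cdot\phi_j\cdot\phi_i=0$ on the same tuple. The coefficient of $\phi_ix_{p-1}\wedge\phi_jx_p$ gives $\theta_{ij}+\theta_{ji}=0$. ∎

By uniqueness, the $\theta_{ij}$ depend smoothly on any parameters.

**2.3 Lemma.** *Let $T\in\Lambda^2A^*\otimes\Lambda^2B$, with all $T(x,y)$ of rank at most $2k$. Suppose its image for a quotient $\bar B$ of $B$ is $\bar T=\frac12\sum_{i=1}^k\varepsilon_i\bar\phi_i\cdot\bar\phi_i$, where the $\bar\phi_i:A\to\bar B$ have type at least $4$. Then the $\bar\phi_i$ lift to maps $\phi_i:A\to B$ with $T=\frac12\sum\varepsilon_i\phi_i\cdot\phi_i$.*

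*Proof.* Split $B=\bar B\oplus B'$ and $T=\bar T+T_1+T_2$, where $T_1$ has values in $\bar B\wedge B'$ and $T_2$ in $\Lambda^2B'$. For generic $x,y$, the range of $\bar T(x,y)$ is $\bar Lx+\bar Ly$, of dimension $2k$. The range of $T(x,y)$ is therefore the graph of a linear map from this space to $B'$. It follows that $T_1(x,y)\in(\bar Lx+\bar Ly)\wedge B'$, and that $T_2(x,y)$ is determined by $\bar T(x,y)$ and $T_1(x,y)$.

Apply Lemma 2.2 (2) to each $B'$ component of $T_1$. This gives $T_1=\sum\varepsilon_i\phi_i'\cdot\bar\phi_i$ with $\phi_i':A\to B'$. Put $\phi_i:=\bar\phi_i+\phi_i'$. The tensors $T$ and $\frac12\sum\varepsilon_i\phi_i\cdot\phi_i$ have rank at most $2k$ and the same first two components, so they are equal. ∎

## §3 The proof of Theorem 1.2

Let $\rho(R)=r$. Choose $x_0,y_0$ with $\operatorname{Rank}R(x_0,y_0)=r$. Put $K:=\ker R(x_0,y_0)$ and choose a complement $H$. Define bilinear maps $a,b:V\times K\to H^*$ by
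$$a(x,z):=R(x,y_0,z,\cdot)|_H,\qquad b(y,z):=R(x_0,y,z,\cdot)|_H.$$

**3.1 Lemma.** *There is a non-degenerate skew form $\Omega$ on $H^*$ such that, for $x,y\in V$ and $z,w\in K$:*

1. *$\Omega(a(x,z),a(x,w))=0$.*
2. *$R(x,y,z,w)=\Omega(a(x,z),b(y,w))-\Omega(a(x,w),b(y,z))$.*
3. *$a(z,w)=a(w,z)$ and $b(z,w)=b(w,z)$.*

*Proof.* For small $s,t$, the form $T:=R(x_0+sx,y_0+ty,\cdot,\cdot)$ is non-degenerate on $H$ and has rank at most $r$. Hence $V=H\oplus\ker T$. Let $\Omega_{s,t}$ be the form on $H^*$ which corresponds to $T|_H$ under $h\mapsto T(h,\cdot)|_H$. Then
$$T(z,w)=\Omega_{s,t}\big(T(z,\cdot)|_H,\,T(w,\cdot)|_H\big).$$
Put $\Omega:=\Omega_{0,0}$. We have $T(z,\cdot)|_H=s\,a(x,z)+t\,b(y,z)+O(st)$. The coefficients of $s^2$ and $st$ give (1) and (2). The coefficients of $s$ and $t$ give $R(x,y_0,z,w)=R(x_0,y,z,w)=0$. So for $h\in H$ the Bianchi identity yields
$$R(z,y_0,w,h)-R(w,y_0,z,h)=R(z,w,y_0,h)=-R(h,y_0,z,w)=0.$$
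The argument for $b$ is the same. ∎

Take a basis $e_i$ of $H^*$, write $a=\sum a_ie_i$, and put $b_i:=\Omega(b,e_i)$. Regard $a_i$ and $b_i$ as maps $V\to K^*$. Assertion (2) becomes
$$R(x,y)|_K=\textstyle\sum_{i=1}^ra_ix\wedge b_iy.\tag{3.1.a}$$

**3.2 The proof of Theorem 1.2 (1).** By Lemma 3.1 (3), the $a_i$ and $b_i$ extend to symmetric forms on $V$ vanishing on $H\times H$. Antisymmetrizing (3.1.a) in $x,y$ shows that the algebraic curvature tensor $R':=R-\frac12\sum a_i\cdot b_i$ vanishes on $V\times V\times K\times K$. Let $U:=K^\perp$, a space of dimension $r$. We must show that $R'\in S^2U\cdot S^2V$.

Decompose $R'$ according to $V=H\oplus K$. A non-zero component has an argument from $H$ in each skew pair. Let $h,h'\in H$ and $z,w\in K$. Since $R'(z,w,h,h')=0$, the Bianchi identity shows that $R'(h,z,w,h')$ is symmetric in $z,w$. By pair symmetry it is also symmetric in $h,h'$. This part of $R'$ thus lies in $S^2U\cdot S^2(H^\perp)$.

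Let $R''$ be the remaining part; its non-zero components have at least three arguments in $H$. Write $[\alpha\beta]:=\alpha(x)\beta(y)-\alpha(y)\beta(x)$. Then $R''(x,y,y,x)$ is a sum of products $[\alpha\beta][\gamma\delta]$ with $\alpha,\beta,\gamma\in U$. Expansion and the Plücker relation give
$$\{(\alpha\odot\gamma)\cdot(\beta\odot\delta)-(\beta\odot\gamma)\cdot(\alpha\odot\delta)\}(x,y,y,x)=6[\alpha\beta][\gamma\delta].$$
An algebraic curvature tensor is determined by its values on $(x,y,y,x)$, so $R''\in S^2U\cdot S^2V$.

For the converse, the first sum in the normal form has rank at most $4r$. The second takes values in $\operatorname{Span}\{u_i\}\wedge V$ and so has rank at most $2r$. ∎

On a manifold, this construction can be made smoothly near any point where $\rho(R)$ is maximal. One extends $x_0,y_0$ to vector fields and uses frames adapted to $H\oplus K$.

**3.3 The proof of Theorem 1.2 (2).** As $2\phi\cdot\psi=R_{\phi+\psi}-R_{\phi-\psi}$, the normal form gives $\nu(R)\le2r+r(r+1)$. The lower bound $\nu(R)\ge\frac12r$ follows from (1.1.a).

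Every algebraic curvature tensor on $\mathbb R^m$, $m=r+1$, has rank at most $r$. These tensors form a space of dimension $\frac1{12}m^2(m^2-1)$, while each $\phi_i$ has $\frac12m(m+1)$ parameters. Some tensor therefore has $\nu\ge\frac16m(m-1)$. Pull it back by a surjection $V\to\mathbb R^m$. ∎

## §4 The classification of stable algebraic curvature tensors

**4.1 The proof of Theorem 1.3 (1).** We first solve the Gauss equation on a subspace. Use the notation of §3 with $r=2k$. Choose $x_1$ for which $a(x_1,\cdot):K\to H^*$ has maximal rank. Its range $\Lambda$ is isotropic by Lemma 3.1 (1), so $\dim\Lambda\le k$. Its kernel $W$ thus has codimension at most $3k$ in $V$. By Lemma 2.1 (1), $a(V,W)\subset\Lambda$. Choose the basis of $H^*$ with $\Lambda\subset\operatorname{Span}\{e_1,\dots,e_k\}$. Restricting all arguments to $W$, we obtain
$$R(x,y)=\textstyle\sum_{i=1}^ka_ix\wedge b_iy.$$
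As $\rho(R|_W)=2k$, the $2k$ vectors $a_ix,b_iy\in W^*$ are independent for generic $x,y$.

Since $R(x,x)=0$, Cartan's lemma gives $b_ix=\sum_jm_{ij}(x)a_jx$ for generic $x$, with $m(x)$ symmetric. Hence $m(x)$ is invertible and the vectors $a_ix,a_jy$ are independent. The identity $R(x,y)=-R(y,x)$ now gives $m(x)=m(y)$. Diagonalizing this constant matrix, we find symmetric forms $\phi_i$ on $W$ with
$$R|_W=\textstyle\sum_{i=1}^k\varepsilon_iR_{\phi_i}.$$

These forms have type at least $4$. Otherwise, by Lemma 2.1 (2), some non-trivial combination has rank less than $4k$. Its kernel has codimension less than $7k$ in $V$. On that kernel the $\phi_i$ span a space of dimension less than $k$, so $R$ has rank less than $2k$ there. This contradicts stability.

Next we extend the solution. Lemma 2.3, for the quotient $V^*\to W^*$, extends the $\phi_i$ to $W\times V$ so that (1.1.a) holds on $W\times W\times V\times V$. By pair symmetry, their transposes solve (1.1.a) on $V\times V\times W\times W$, and they still have type at least $4$. A second application of Lemma 2.3 gives maps $\phi_i:V\to V$ of type at least $4$ with $R(x,y)=\sum\varepsilon_i\phi_ix\wedge\phi_iy$.

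Put $\omega_i(y,z):=\langle\phi_iy,z\rangle-\langle\phi_iz,y\rangle$. The Bianchi identity reads $\sum\varepsilon_i\omega_i\cdot\phi_i=0$, so the $\phi_i$ are self-adjoint by Lemma 2.2 (1). Restricting to its kernel, as above, shows that no non-trivial combination has rank at most $7k$.

Finally, we claim that
$$L=\{\phi\in S^2V:\ \phi x\in\operatorname{Range}R(x,y)\text{ whenever }\operatorname{Rank}R(x,y)=2k\}.\tag{4.1.a}$$
For these pairs the range is $Lx+Ly$, so $L$ is contained in the right-hand side. If $\phi$ belongs to the right-hand side, then $\phi x\in(Lx+Ly)\cap(Lx+Lz)=Lx$ generically, and $\phi\in L$ by Lemma 2.2 (2).

The span $L'$ of any other solution with $k$ terms has dimension $k$ and is likewise contained in the right-hand side. So $L'=L$. The products $\phi_i\cdot\phi_j$, $i\le j$, are independent, as one sees by evaluating on a generic pair. This proves uniqueness. ∎

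**4.2 The proof of Theorem 1.3 (2).** On a subspace of codimension at most $7k$, every non-trivial combination has rank at least $16k-14k=2k$. By Lemma 2.1 (2) the restricted forms have type at least $2$, so the restriction of $R$ has rank $2k$.

The symmetric forms of corank greater than $2k$ form a cone of codimension $(2k+1)(k+1)>k$. A generic $k$ dimensional subspace meets this cone only in $0$. ∎

## §5 Realizing stable metrics in flat space

Let $D$ be the exterior covariant derivative on double forms with $A=B=TM$. For fields of endomorphisms, $D(\phi\cdot\psi)=D\phi\cdot\psi+D\psi\cdot\phi$. The second Bianchi identity is $DR=0$.

Suppose given self-adjoint fields $\phi_1,\dots,\phi_k$, signs $\varepsilon_i$, and $1$ forms $\theta_{ij}=-\theta_{ji}$. Let $N$ have an orthonormal frame $n_i$ with $\langle n_i,n_i\rangle=\varepsilon_i$. Define a metric connection on $E:=TM\oplus N$ by
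$$\nabla^E_xy:=\nabla_xy+\textstyle\sum_i\varepsilon_i\langle\phi_ix,y\rangle n_i,\qquad\nabla^E_xn_i:=-\phi_ix+\varepsilon_i\sum_j\theta_{ij}(x)n_j.$$

**5.1 Lemma.** *The inclusion $\iota:TM\to E$ satisfies $d^E\iota=0$. The tangential block of the curvature $R^E$ is $G:=R-\sum\varepsilon_iR_{\phi_i}$. Moreover $R^En_i=-C_i+\sum_j\kappa_{ij}n_j$, where $C_i:=D\phi_i-\varepsilon_i\sum_j\theta_{ij}\cdot\phi_j$ and the $2$ forms $\kappa_{ij}$ satisfy*
$$\textstyle\sum_j\kappa_{ij}\cdot\phi_j=-DC_i+G\wedge\phi_i+\varepsilon_i\sum_j\theta_{ij}\cdot C_j.\tag{5.1.a}$$
*Here $(G\wedge\phi)(x,y,z)$ is the cyclic sum of $G(x,y)\phi z$.*

*Proof.* The first assertion holds because $\nabla$ is torsion free and the $\phi_i$ are self-adjoint. The formulas for $G$ and $C_i$ follow by differentiating twice. Equation (5.1.a) is the tangential part of $d^E(R^En_i)=R^E\wedge\nabla^En_i$. ∎

**5.2 The proof of Theorem 1.4.** We first check that the spaces $L$ of (4.1.a) form a smooth bundle. At a point $P$, finitely many pairs $(x,y)$ suffice to define $L$. Extend them to vector fields. Near $P$ they give a smooth linear system whose solution space contains $L$ and, by semicontinuity, has dimension at most $k$. It therefore equals $L$.

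Now $R$ is a smooth non-degenerate section of $S^2L$. It defines a metric on $N:=L^*$, and locally $R=\sum\varepsilon_iR_{\phi_i}$ for smooth $\phi_i$ of type at least $4$.

The identity $DR=0$ reads $\sum\varepsilon_iD\phi_i\cdot\phi_i=0$. By Lemma 2.2 (3), there are unique $\theta_{ij}=-\theta_{ji}$ for which all $C_i$ vanish. Since $G=0$, equation (5.1.a) and Lemma 2.2 (1) give $\kappa_{ij}=0$. By uniqueness the local connections agree, and they define a flat metric connection on $TM\oplus N$. A global parallel frame turns $\iota$ into a closed $1$ form with values in a flat space of dimension $n+k$. Its primitive is the required immersion.

Any other immersion of codimension $k$ has the same normal metric and second fundamental form by Theorem 1.3 (1). It has the same normal connection by Lemma 2.2 (3), and so is congruent to the first. Smaller codimension is excluded because $\rho(R)=2k$. ∎

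## §6 Foliating a manifold of bounded rank

In §6 and §7, *bounded* means bounded by a number depending only on $r$. To prove Theorem 1.5, it suffices to find a suitable $O$ inside an arbitrary non-empty open set. We may therefore *shrink*, that is, pass to a non-empty open subset, finitely many times. We do so without comment to give bundle maps constant rank and to put foliations in product form.

The first lemma is a regularization argument of a kind familiar for polynomials; compare [11].

**6.1 Lemma.** *Given $m$, $t_0$, and a function $\tau:\mathbb N\to\mathbb N$, there exists $t_1$ with the following property. Let $\phi_1,\dots,\phi_m$ be smooth maps between two vector bundles. After shrinking and making an invertible linear substitution with smooth coefficients, there are $m'\le m$ and $t\in[t_0,t_1]$ such that $\phi_1,\dots,\phi_{m'}$ have type at least $\tau(t)$ everywhere, and the ranks of the other maps add up to at most $t-t_0$.*

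*Proof.* Start with $m'=m$ and $t=t_0$. If the type is at least $\tau(t)$ somewhere, shrink and stop. Otherwise choose a point and a tuple $x$ maximizing the rank of the map $e_x$ in the proof of Lemma 2.1 (2), and extend $x$ to local sections. Then $\ker e_x$ is a smooth non-zero bundle nearby. A local section provides a combination of rank less than $m\tau(t)$ whose coefficients are smooth and nowhere all zero. Make this combination $\phi_{m'}$, lower $m'$ by one, and increase $t$ by $m\tau(t)$. The process stops after at most $m$ steps. ∎

**6.2 Lemma.** *Let $\rho(R)\le r$. After shrinking, there are a bundle $E$ as in §5 with $k\le r(r+3)$ and a foliation $\mathcal F$ of bounded codimension such that:*

1. *$R^E(x,y)$ has bounded rank for all $x,y$.*
2. *$R^E(x,y)=0$ if $x$ and $y$ are tangent to $\mathcal F$.*

*Proof. Step 1: separating the terms of low rank.* By §3, $R$ is a quadratic expression in $m\le r(r+3)$ smooth self-adjoint fields. Apply Lemma 6.1 with $t_0=0$ and $\tau(t)=4+2t+mt^2$. The fields of low rank lie in $S^2U$ for a subbundle $U\subset TM$ of rank at most $t$. Diagonalize the quadratic part in the other fields and complete squares. This gives
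$$R=\textstyle\sum_{i=1}^k\varepsilon_iR_{\phi_i}+\sum_j\psi_j\cdot\chi_j+S,\qquad\chi_j\in S^2U,\quad S\in\Lambda^2U\otimes\Lambda^2U.\tag{6.2.a}$$
Before squares were completed, the joint family $\{\phi_i,\psi_j\}$ had type at least $\tau(t)$.

Let $W:=U^\perp$. Completing squares changes the $\phi_i$ by sections of $S^2U$, which vanish both on $W$ and modulo $U$. By Lemma 2.1 (3), the family therefore has type at least $4$ as a family of maps
$$TM\to TM/U,\qquad W\to TM/U,\qquad\text{and}\qquad W_1\to TM,$$
where $W_1\subset W$ is any subbundle of codimension at most $t+mt^2$ in $TM$.

*Step 2: the Codazzi equation.* Let $I_1$ be the ideal of double forms which vanish when all their arguments lie in $W$. Let $I_2$ be the ideal of those whose values vanish in $\Lambda(TM/U)$. The Leibniz rule gives
$$\chi_j,\ S,\ DS\in I_1\cap I_2\qquad\text{and}\qquad D\chi_j\in I_1+I_2.$$
Differentiating (6.2.a), we obtain
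$$\textstyle\sum_i\varepsilon_iD\phi_i\cdot\phi_i+\sum_jD\chi_j\cdot\psi_j\in I_1\cap I_2.$$
Lemma 2.2 (3), applied modulo $I_2$, gives $1$ forms $\theta_{ii'}=-\theta_{i'i}$, $\eta_{ij}$, and $\zeta_{jj'}$ with
$$\varepsilon_iD\phi_i\equiv\textstyle\sum_{i'}\theta_{ii'}\cdot\phi_{i'}+\sum_j\eta_{ij}\cdot\psi_j,\qquad D\chi_j\equiv-\sum_i\eta_{ij}\cdot\phi_i+\sum_{j'}\zeta_{jj'}\cdot\psi_{j'}.\tag{6.2.b}$$
Applied modulo $I_1$, it gives congruences of the same shape whose coefficients are $1$ forms on $W$. Reduce both systems modulo $I_1+I_2$. By Lemma 2.2 (1), the two sets of coefficients agree on $W$. Thus (6.2.b) holds modulo $I_1\cap I_2$.

As $D\chi_j\in I_1+I_2$, Lemma 2.2 (1) also shows that $\eta_{ij}$ and $\zeta_{jj'}$ vanish on $W$. Hence $D\chi_j\in I_1$. Define $E$ using $\phi_i$, $\varepsilon_i$, and $\theta_{ii'}$. Then
$$G=\textstyle\sum_j\psi_j\cdot\chi_j+S,\qquad\varepsilon_iC_i=\sum_j\eta_{ij}\cdot\psi_j+\sigma_i,\qquad\sigma_i\in I_1\cap I_2.\tag{6.2.c}$$
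Assertion (1) follows, since $G(x,y)$ and $N$ have bounded rank.

*Step 3: the Ricci equation.* Let $u_a$ be a frame for $U$. We may write $\sigma_i=\sum_{a,b}(u_a\wedge\beta_{iab})\otimes u_b$ for suitable $1$ forms $\beta_{iab}$. Thus $\sigma_i\in\Lambda^2U_1\otimes U$ for a bundle $U_1\supset U$ of rank at most $t+mt^2$. Put $W_1:=U_1^\perp$. The forms $G$, $C_i$, $\eta_{ij}$, and $D\sigma_i$ vanish on $W_1$, so (5.1.a) restricts to
$$\textstyle\sum_{i'}\kappa_{ii'}\cdot\phi_{i'}+\varepsilon_i\sum_jd\eta_{ij}\cdot\psi_j=0\quad\text{on }W_1.$$
By Lemma 2.2 (1), $\kappa_{ii'}$ and $d\eta_{ij}$ vanish on $W_1$. These $2$ forms therefore have bounded rank.

*Step 4: the foliation.* Let $\lambda$ run over the $\eta_{ij}$ and the $1$ forms $\langle\chi_j\,\cdot,w\rangle$, where $w$ runs over a frame of a complement of $W$. Their number is bounded. Since $\chi_j,D\chi_j\in I_1$, every $d\lambda$ vanishes on $W_1$ and so has bounded rank. The distribution
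$$\{x:\ \lambda(x)=0\text{ and }d\lambda(x,\cdot)=0\text{ for all }\lambda\}$$
thus has bounded codimension. It is integrable, because its sections preserve $\lambda$ and $d\lambda$ under Lie differentiation. Let $\mathcal F_1$ be the resulting foliation.

The forms $\chi_j$ and $\eta_{ij}$ vanish on $T\mathcal F_1$. By (6.2.c), the restriction of $R^E$ to $T\mathcal F_1$ involves only $S$, $\sigma_i$, and $\kappa_{ii'}$. Hence
$$\{x\in T\mathcal F_1:\ R^E(x,y)=0\text{ for all }y\in T\mathcal F_1\}$$
has bounded codimension. If $x,x'$ are sections of this distribution and $y$ is tangent to $\mathcal F_1$, the Bianchi identity for $R^E$ reduces to $R^E([x,x'],y)=0$. So this distribution is integrable and defines $\mathcal F$. ∎

The next lemma integrates a bound on the rank.

**6.3 Lemma.** *Let $\mathbb E$ be a vector space and $\mathcal F$ a foliation. Let $\Gamma$ be a smooth $\Lambda^2\mathbb E$ valued function whose derivative $x(\Gamma)$ has rank at most $\ell$ for all $x\in T\mathcal F$. After shrinking, there is a subfoliation, of codimension in $\mathcal F$ bounded in terms of $\ell$, such that $\Gamma(P)-\Gamma(P')$ has rank at most $2\ell$ whenever $P$ and $P'$ lie on one of its leaves.*

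*Proof.* In this proof $d$ is the differential along $\mathcal F$. Choose a vector field $x$ tangent to $\mathcal F$ for which $x(\Gamma)$ has maximal rank. Let $u_1,\dots,u_m$, $m\le\ell$, be a frame for its range. By Lemma 2.1 (1), $d\Gamma=\sum u_b\wedge\Psi_b$ for $\mathbb E$ valued $1$ forms $\Psi_b$.

Apply Lemma 6.1 to the $\Psi_b$ with $t_0=\ell$ and $\tau(t)=t+4$, and make the contragredient substitution on the $u_b$. Let $U$ be spanned by all the $u_b$ and by the ranges of the $\Psi_b$ with $b>m'$. It has rank at most $t$, and
$$d\Gamma=\textstyle\sum_{b\le m'}u_b\wedge\Psi_b+S,$$
where $S$ has values in $\Lambda^2U$. Differentiating and passing to $\mathbb E/U$ gives $\sum_{b\le m'}du_b\cdot\Psi_b\equiv0$. The $\Psi_b$ with $b\le m'$ have type at least $4$ modulo $U$. By Lemma 2.2 (3),
$$du_b\equiv\textstyle\sum_{c\le m'}\mu_{bc}\Psi_c\pmod U\qquad\text{for }b\le m',$$
where $\mu$ is a skew matrix.

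A further pair of contragredient substitutions changes $\mu$ by congruence. We may thus assume $\mu=\mu_0\oplus0$, where $\mu_0$ is constant and invertible of size $m''$. Put
$$\Gamma':=\Gamma-\tfrac12\textstyle\sum_{b,c\le m''}(\mu_0^{-1})_{bc}\,u_b\wedge u_c.$$
Then $d\Gamma'=\sum_{m''<b\le m'}u_b\wedge\Psi_b+S'$, where $S'$ has values in $\Lambda^2U$.

For $m''<b\le m'$, the form $du_b$ has values in $U$. These $u_b$ are therefore constant along a subfoliation of codimension at most $\ell t$ in $\mathcal F$. Let $U_0$ be their span. On each leaf of this subfoliation, $U_0$ is a fixed subspace, and the class of $\Gamma'$ modulo $U_0\wedge\mathbb E$ has differential of rank at most $t^2$. This class is therefore constant along a further subfoliation, at a cost of at most $t^2$ in codimension. On its leaves, $\Gamma(P)-\Gamma(P')$ has rank at most $2(m'-m'')+2m''\le2\ell$. ∎

## §7 The proof of Theorem 1.5

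**7.1 The normal form.** Take $E$ and $\mathcal F$ from Lemma 6.2. Choose coordinates in which $\mathcal F$ is given by $s^a=\text{const}$; the number of indices $a$ is bounded. Trivialize $E$ by an orthonormal frame that is parallel along the leaves. The fiber is a flat space $\mathbb E$ of dimension $n+k$, and
$$\nabla^E=d+\textstyle\sum_a\tilde\Gamma_a\,ds^a.$$
For $x\in T\mathcal F$, the derivative $x(\tilde\Gamma_a)=R^E(x,\partial_a)$ has bounded rank.

Apply Lemma 6.3 to each $\tilde\Gamma_a$ in turn. We obtain a subfoliation $\mathcal F'$ of bounded codimension and decompositions $\tilde\Gamma_a=\Gamma_a+Z_a$, where $\Gamma_a$ is constant on the leaves of $\mathcal F'$ and $Z_a$ has bounded rank. Put
$$\Gamma:=\textstyle\sum\Gamma_ads^a,\qquad Z:=\sum Z_ads^a,\qquad\nabla^0:=d+\Gamma.$$
This connection is pulled back from the leaf space of $\mathcal F'$. Its curvature is
$$R^0=R^E-dZ-\Gamma\wedge Z-Z\wedge\Gamma-Z\wedge Z.$$
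A derivative of $Z_a$ is a limit of difference quotients and so has bounded rank. Hence every $R^0(x,y)$ has bounded rank.

Since $d^E\iota=0$, the $\mathbb E$ valued form $\iota$ is closed along the leaves of $\mathcal F$. Let $F$ be a smooth leafwise primitive. Then
$$\iota=\nabla^0F+\textstyle\sum_av_a\,ds^a$$
for $\mathbb E$ valued functions $v_a$. The equation $d^E\iota=0$ becomes
$$R^0F+\textstyle\sum_a\nabla^0v_a\wedge ds^a+Z\wedge\iota=0.$$
Evaluating on $(x,\partial_a)$ with $x\in T\mathcal F'$ gives $x(v_a)=Z_a\iota x$. The differentials of the $v_a$ along $\mathcal F'$ thus have bounded rank. So the $v_a$ are constant along a subfoliation $\mathcal F''$ of bounded codimension.

Let $\pi:O\to\Sigma$ be the projection onto the local leaf space of $\mathcal F''$. Both $\Gamma$ and $v:=\sum v_ads^a$ descend to $\Sigma$. As $g=\langle\iota,\iota\rangle$, assertion (1) follows.

**7.2 The ambient manifold.** Now let $s^1,\dots,s^d$ be coordinates on $\Sigma$. On $\bar M:=\Sigma\times\mathbb R^d\times\mathbb E$, with coordinates $(s,p,y)$, define
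$$\bar g:=2\textstyle\sum_ads^a\,dp_a+\langle dy+\Gamma y+v,\ dy+\Gamma y+v\rangle.$$
This metric is non-degenerate. The map $(\pi,0,F)$ is an isometric immersion of codimension $k+2d$, and hence locally an embedding.

We bound the conullity at an arbitrary point of $\bar M$. A substitution $y\mapsto h(s)y+w(s)$ with $h(s)$ orthogonal preserves the form of $\bar g$ and conjugates $R^0$. We may thus assume that $s=0$ and $y=0$ at the point, and that $\Gamma$ is in radial gauge:
$$\Gamma=\tfrac12\textstyle\sum_{a,b}R^0_{ba}(0)\,s^b\,ds^a+O(|s|^2).$$
Choose a non-degenerate subspace $\mathbb E_1\subset\mathbb E$ of bounded dimension containing the ranges of the $R^0_{ba}(0)$ and the Taylor coefficients of $v$ of order at most $2$. The $2$ jet of $\bar g$ at the point is then that of a product with flat factor $\mathbb E_1^\perp$. The conullity is at most $2d+\dim\mathbb E_1$. This proves assertion (2).

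**7.3 The flat embedding.** By assertion (1), in local coordinates $x^i$ on $O$ the tensor $g-\langle dF,dF\rangle$ is a sum of at most $dn$ terms $f\,ds^a\,dx^i$. By polarization, each is a sum of two terms $f\,dh^2$. Every function $f$ is a difference of two squares, and
$$f^2dh^2=d(f\cos h)^2+d(f\sin h)^2-df^2.$$
Thus $g$ is a signed sum of at most $n+k+12dn$ squares of exact forms. As $g$ is non-degenerate, their primitives define an isometric immersion. This proves assertion (3). ∎

## §8 Examples

**8.1 Example.** We prove Theorem 1.6. The obstruction is that two covariant derivatives with commutator of rank $2$ may be far from every commuting pair; see [7] for the corresponding notion for matrices.

Let $j:=\lfloor\sqrt{n/2}\rfloor\ge2$. Choose orthonormal vectors $e_{ab},f_{ab}\in\mathbb R^n$ for $0\le a,b<j$. On the $(s,t)$ plane put
$$u:=\epsilon\textstyle\sum s^at^be_{ab},\qquad v:=\epsilon\sum s^at^bf_{ab},\qquad\Gamma:=\int_0^su\wedge v\,ds.$$
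Give the trivial Euclidean bundle $E$ with fiber $\mathbb R^n$ the metric connection with covariant derivatives $X:=\partial_s$ and $Y:=\partial_t+\Gamma$. Then $[X,Y]=u\wedge v$.

At the origin, $\epsilon^{-1}X^aY^bu\to a!\,b!\,e_{ab}$ as $\epsilon\to0$, and similarly for $v$. Fix a small $\epsilon>0$. The $2j^2$ vectors $X^aY^bu$ and $X^aY^bv$ are then independent on a disc $\Sigma$.

*The manifold.* On the $n$ dimensional total space of $\{u,v\}^\perp\subset E|_\Sigma$, let $\vartheta:=dy+\Gamma y\,dt$. This form maps the vertical space isomorphically onto $\{u,v\}^\perp$. Moreover
$$\langle\vartheta,u\rangle=-\langle y,Xu\rangle ds-\langle y,Yu\rangle dt,$$
and similarly for $v$. Thus $\vartheta$ is a coframe on the open set $M$ where $\langle y,Xu\rangle\langle y,Yv\rangle\ne\langle y,Yu\rangle\langle y,Xv\rangle$. This set is non-empty since $u,v,Xu,Yu,Xv,Yv$ are independent.

Put $g:=\langle\vartheta,\vartheta\rangle$. The exterior covariant derivative of $\vartheta$ is $(u\wedge v)y\,ds\wedge dt=0$. Hence $\vartheta$ identifies the Levi-Civita connection with the pull-back of the connection on $E$. The curvature is $(u\wedge v)\,ds\wedge dt$, which has conullity $2$.

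*The commutator is large.* Define a differential operator on $\mathbb R^{2j^2}$ valued functions by
$$\mathcal P(p,q):=\textstyle\sum_{a,b<j}X^aY^b(p_{ab}u+q_{ab}v).$$
By the Leibniz rule, $\mathcal P$ is a unitriangular matrix of differential operators followed by the injective bundle map with columns $X^aY^bu$ and $X^aY^bv$. So $\mathcal P$ has a left inverse $\mathcal Q$ which is a differential operator. Since $X$ and $Y$ are formally skew-adjoint,
$$[X^j,Y^j]=\textstyle\sum_{a,b<j}X^aY^b\,(u\wedge v)\,Y^{j-1-b}X^{j-1-a}=\mathcal PJ\mathcal P^*,$$
where $J$ is a constant signed permutation matrix. Consequently
$$J^{-1}\mathcal Q\,[X^j,Y^j]\,\mathcal Q^*=\operatorname{id}.\tag{8.1.a}$$

*An immersion makes it small.* Suppose an open subset of $M$ is isometrically immersed with codimension $k$ in a flat space. Pull the ambient tangent bundle back along a local section of $M\to\Sigma$. We obtain a bundle $E\oplus N$ with commuting covariant derivatives $\tilde X,\tilde Y$. If $\iota$ is the inclusion of $E$, then $\tilde X\iota-\iota X$ and $\tilde Y\iota-\iota Y$ are bundle maps into $N$.

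By telescoping, each of
$$\tilde X^j\tilde Y^j\iota-\iota X^jY^j\qquad\text{and}\qquad\tilde Y^j\tilde X^j\iota-\iota Y^jX^j$$
is a sum of $2j$ operators that factor through sections of $N$. Subtract, and project to $E$. We see that $[X^j,Y^j]$ factors by differential operators through a bundle of rank $4jk$. By (8.1.a), so does the identity on $\mathbb R^{2j^2}$ valued functions.

Let $d$ be the order of the second factor. The $m$ jet of an arbitrary such function is then a linear function of the $(m+d)$ jet of a section of that bundle. Hence
$$2j^2\binom{m+2}2\le4jk\binom{m+d+2}2.$$
Letting $m\to\infty$ gives $k\ge\frac12j$. ∎

**8.2 Example.** Some stability is needed already in Theorem 1.3. Let $\dim V\ge4$, let $u\ne0$, and let $\psi$ be a symmetric form that is non-degenerate on $u^\perp$. Put $R:=(u\odot u)\cdot\psi$. Then
$$R(x,y)=2u\wedge(\langle u,x\rangle\psi y-\langle u,y\rangle\psi x).$$
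Thus $\rho(R)=2$ and the nullity space is zero. Suppose $R=\pm R_\phi$. Since $R$ vanishes on $u^\perp$, the form $\phi$ has rank at most $1$ there, and hence rank at most $3$ on $V$. Its kernel would be a non-zero subspace of the nullity space. Therefore $\nu(R)=2>\frac12\rho(R)$.

**8.3 Example.** Indefinite flat spaces are needed in Theorem 1.4 even for Riemannian metrics. Hyperbolic space has $R=-R_{\operatorname{id}}$ and is $1$-stable for $n\ge16$ by Theorem 1.3 (2). Its unique realization in codimension $1$ is the hyperboloid, whose normal is timelike.
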